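\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\Tr{{\rm Tr}\,}
\def\cE{{\cal E}}
\begin{document}
\begin{center}
\textbf{\Large Geometrically Convergent Resummation Algorithm and Strong-Coupling Energies of Anharmonic Oscillators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an algorithm which sums the divergent perturbation expansions of O($N$)-symmetric anharmonic oscillators with an error falling like $e^{-cL}$ in the order $L$, uniformly up to infinite coupling. The hyper-Borel algorithm of Jasch and Kleinert has an estimated error $e^{-{\rm const}\sqrt L}$. The gain comes from one further piece of information: the polynomial dependence of the expansion coefficients on the level number. With it we resum the partition function at a temperature that rises with $L$, and extract the energies from a matrix eigenvalue problem. The error law is proved for every interaction $r^{2p}$, every level and every strong-coupling coefficient, and it extends to double wells. At each order the algorithm also gives rigorous upper and lower bounds for the ground state energy.
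\end{abstract}

\section{Introduction}
Perturbation theory produces divergent series in a coupling constant $g$, while the quantities of interest often lie at $g=\infty$. This is so for the critical exponents of $\phi^4$-theory expanded in the bare coupling. It is also so for the strong-coupling coefficients of the anharmonic oscillator, on which resummation methods are usually tested. A method is judged by how fast its error falls with the order $L$ of the available expansion.

Order-dependent mappings \cite{SZ,ZJ} and variational perturbation theory \cite{JaK} reach infinite coupling. For the quartic oscillator their error behaves like $e^{-{\rm const}\,L^{1/3}}$. Convergence was proved by Guida, Konishi and Suzuki \cite{GKS}, who also pointed out the difficulties arising for higher anharmonicities. Borel summation with a conformal mapping is estimated to have an error $e^{-{\rm const}\,L^{2/3}}$ at fixed finite coupling \cite{book}, and has been refined by uniformizing maps \cite{CD}.

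Jasch and Kleinert \cite{JK} combined the large-order behavior of the series with the form of the strong-coupling expansion in their hyper-Borel transformation. Assuming a power bound on the reexpansion coefficients, they derived an error $e^{-{\rm const}\sqrt L}$ for the strong-coupling coefficients, and they supported this law by a calculation to order 70. In all these error laws, the exponent grows more slowly than $L$.

The methods just named treat each energy level separately. The same order of perturbation theory, however, determines the expansion coefficients of all levels, and these are polynomials in the level number \cite{Cas}. In this paper we show that using them together makes the convergence geometric.

\section{The Problem}
Let $N\ge1$ and $p\ge2$ be integers, and consider
\begin{equation}
H=-\tfrac12\nabla^2+\tfrac12m^2r^2+g\,r^{2p},\qquad r=|{\bf x}|,\quad g>0,
\end{equation}
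acting on the O($N$)-invariant functions of ${\bf x}\in{\mathbb R}^N$. The parameter $m^2$ may have either sign. The levels $E_0<E_1<\dots$ are nondegenerate, since they belong to a radial equation. States of angular momentum $l$ are covered by replacing $N$ by $N+2l$. In particular, the even and odd states of the one-dimensional oscillator correspond to $N=1$ and $N=3$.

For $m>0$ each level has a divergent expansion \cite{BW,Sim}
\begin{equation}
E_n\sim m\sum_{k=0}^\infty f_k(n)\left(\frac g{m^{p+1}}\right)^k,\qquad f_0(n)=2n+\frac N2 .
\label{weak}
\end{equation}
A rescaling of ${\bf x}$ gives the strong-coupling form
\begin{equation}
E_n=g^{\omega/2}F_n(m^2/g^\omega),\qquad F_n(z)=\sum_{k=0}^\infty b_kz^k,\qquad \omega=\frac2{p+1}.
\label{strong}
\end{equation}
By regular perturbation theory in $z$, the function $F_n$ is analytic near the real axis \cite{Sim,Kato}. For $p=2$, $N=1$, $n=0$, the $b_k$ are the numbers tabulated in Ref.~\cite{JK}.

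The coefficient $f_k(n)$ is a polynomial in $n$ of degree at most $(p-1)k+1$. Indeed, $r^2$ and the harmonic Hamiltonian are linear in the generators of $su(1,1)$. In the order-by-order diagonalization of $H$, each commutator lowers the degree in the generators by one. The diagonal term of order $k$ has therefore degree at most $pk-(k-1)$. For $p=2$, for example, $f_1(n)=6n^2+3Nn+N(N+2)/4$.

Our input consists of the polynomials $f_0,\dots,f_L$. From them we shall construct approximants $E_n^L$, $\underline E^L$ and $b_k^L$ with the following properties.

\medskip\noindent
(A) {\em At every order, $\underline E^L\le E_0$ and $E_n\le E_n^L$.}

\medskip\noindent
(B) {\em There is a constant $c>0$, depending only on $p$, such that for every level $n$ and every $R\ge0$
\begin{equation}
E_n^L-E_n\le\cE\,e^{-cL},\qquad E_0-\underline E^L\le\cE\,e^{-cL},\qquad \cE\equiv\sqrt{|m^2|+g^\omega},
\label{main}
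\end{equation}
for all $L\ge L_0(N,p,n,R)$, all $g>0$ and all $m^2\ge-Rg^\omega$.}

\medskip\noindent
(C) {\em With the same $c$, and for each fixed $n$ and $k$, one has $b_k^L-b_k={\cal O}(e^{-cL})$.}

\medskip
For $m^2\ge0$ the scale $\cE$ is comparable to $E_n$. Thus (\ref{main}) bounds the relative error uniformly in the coupling, including the strong-coupling limit $m=0$.

\section{Variational Methods}
We first recall the reexpansion behind variational perturbation theory, also called the $\delta$-expansion. One introduces a trial frequency $\Omega>0$ and writes
\begin{equation}
H_\delta=H_\Omega+\delta\left(g\,r^{2p}-\tfrac12\Delta\,r^2\right),\qquad
H_\Omega=-\tfrac12\nabla^2+\tfrac12\Omega^2r^2,\qquad \Omega^2=m^2+\Delta ,
\label{Hdelta}
\end{equation}
with $\Delta>0$. The quantity of interest is expanded to order $\delta^L$ and evaluated at $\delta=1$, where $H_\delta=H$.

For a single level, the speed of convergence is governed by the branch points of $F_n(z)$ at complex $z$ \cite{KJ}. At these points two levels exchange their roles \cite{BW}. Symmetric functions of the levels do not notice such an exchange, a fact used by Fried and Ezra to resum nearly resonant molecular levels \cite{FE}. The simplest symmetric function of all levels is the partition function
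\begin{equation}
Z(\beta)=\sum_{i=0}^\infty e^{-\beta E_i}.
\end{equation}
For the quartic oscillator at fixed $\beta$, Duncan and Jones \cite{DJ} showed that its $\delta$-expansion has an error $e^{-{\rm const}\,L^{2/3}}$. For $\ln Z$ the corresponding law is $e^{-{\rm const}\,L^{1/3}}$ \cite{AJP}. The result for $Z$ is not uniform in the limit $\beta\to\infty$, which is normally used to isolate the ground state.

We shall go in the opposite direction and take $\beta$ of order $1/\Omega$, which tends to zero with growing $L$. One may then expect the path integral to behave like an ordinary integral, whose $\delta$-expansion converges geometrically \cite{SZ,BDJ}. The price is that more and more levels contribute to $Z(\beta)$. We must show that the lowest ones can be separated from the rest without losing the geometric accuracy.

\section{Thermal Transformation}
From the polynomials $f_k(n)$ we form functions $Z_k(\tau)$ by comparing powers of $g$ in
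\begin{equation}
\sum_{k=0}^\infty Z_k(\tau)\,g^k=\sum_{n=0}^\infty\exp\Big[-\tau\sum_{j=0}^\infty f_j(n)g^j\Big].
\label{thermal}
\end{equation}
The function $Z_k$ involves only $f_0,\dots,f_k$. It is a finite combination of powers of $\tau$ and derivatives of $e^{-N\tau/2}/(1-e^{-2\tau})$, and is thus known in closed form.

\subsection{General Properties}
Let $\Pi$ be the projection onto invariant functions, which is the average over all transformations $O\in{\rm O}(N)$. The Feynman-Kac formula \cite{FK} gives
\begin{equation}
\Tr\Pi e^{-\beta H_\delta}=\int d\nu\,e^{-\delta Y},\qquad Y=gV-\tfrac12\Delta Q,\qquad
V=\int_0^\beta ds\,r^{2p},\quad Q=\int_0^\beta ds\,r^2 .
\label{FKf}
\end{equation}
Here $d\nu$ is the measure of the harmonic oscillator $H_\Omega$ on paths with ${\bf x}(\beta)=O{\bf x}(0)$, averaged over $O$. It is positive and finite.

The functions (\ref{thermal}) are the moments of $V$:
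\begin{equation}
\frac1{k!}\int d\nu\,(-V)^k=\Omega^{-(p+1)k}Z_k(\Omega\beta).
\label{moments}
\end{equation}
To see this we scale $\Omega$ to $1$, so that the left-hand side is the coefficient of $g^k$ in the Dyson series of $\Tr\Pi e^{-\beta(H_\Omega+gr^{2p})}$. In the oscillator basis, $r^{2p}$ is a band matrix with entries of size ${\cal O}(n^p)$. If we keep only $M$ basis states, all eigenvalues are analytic near $g=0$, and the analog of (\ref{moments}) holds exactly. At order $g^k$ the truncation changes only the terms with $n\ge M-kp$. On both sides these are bounded by a power of $n$ times $e^{-2n\beta}$, so they disappear for $M\to\infty$.

A derivative with respect to $\Omega^2$ inserts a factor $-Q/2$ into the integral (\ref{moments}). The $\delta$-expansion of order $L$ can therefore be calculated from our input:
\begin{equation}
Z^L(\beta)\equiv\sum_{k=0}^L\int d\nu\,\frac{(-Y)^k}{k!}
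=\sum_{k+j\le L}g^k\,\frac{(-\Delta)^j}{j!}\left(\frac{\partial}{\partial\Omega^2}\right)^j\left[\Omega^{-(p+1)k}Z_k(\Omega\beta)\right].
\label{ZL}
\end{equation}

\subsection{Remainder of Thermal Series}
We set $\ell\equiv L+1$ and bound $Z-Z^L$ in the range $1\le\tau\equiv\Omega\beta\le3$. As in Ref.~\cite{DJ}, we treat paths with positive and negative $Y$ separately.

For $Y\ge0$, the Taylor remainder of $e^{-Y}$ is at most $Y^\ell/\ell!\le(gV)^\ell/\ell!$ in modulus. H\"older's inequality gives $V^\ell\le\beta^{\ell-1}\int_0^\beta ds\,r^{2p\ell}$. At any single time $s$ we have
\begin{equation}
\int d\nu\,r^{2k}(s)=\Tr\Pi\,r^{2k}e^{-\beta H_\Omega}\le\Tr r^{2k}e^{-\beta H_\Omega}
=\frac{[\coth(\tau/2)/\Omega]^k}{[2\sinh(\tau/2)]^{N}}\,\frac{\Gamma(k+N/2)}{\Gamma(N/2)},
\end{equation}
where the last expression follows from the Gaussian heat kernel. The logarithmic derivative of $\tau\coth^p(\tau/2)$ is $1/\tau-p/\sinh\tau$, which changes sign only from minus to plus. The maximum of this function on $[1,3]$ lies therefore at an end point, and for $p\ge2$ it lies at $\tau=1$. Since $2\sinh(\tau/2)>1$, the paths with $Y\ge0$ contribute at most
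\begin{equation}
\varepsilon_+=\left[\frac{g\coth^p(1/2)}{\Omega^{p+1}}\right]^\ell\frac{\Gamma(p\ell+N/2)}{\Gamma(N/2)\,\ell!}.
\label{epsp}
\end{equation}

For $Y<0$ and any $\lambda\ge1$, the remainder is $\sum_{k\ge\ell}|Y|^k/k!\le\lambda^{-\ell}e^{-\lambda Y}$. By (\ref{FKf}), these paths contribute at most $\lambda^{-\ell}\,\Tr\Pi e^{-\beta H_\lambda}$, where $H_\lambda$ is (\ref{Hdelta}) at $\delta=\lambda$. Let us define, for $B\ge0$,
\begin{equation}
u(B,g)\equiv\max_r\,(Br^2-gr^{2p})=(p-1)\,(B/p)^{p/(p-1)}g^{-1/(p-1)}.
\label{udef}
\end{equation}
The potential in $H_\lambda$ is bounded below by
\begin{equation}
\frac{\Omega^2r^2}{2\ell}-u(B_\lambda,\lambda g),\qquad B_\lambda\equiv\tfrac12\max\left\{0,\ \lambda\Delta-(1-1/\ell)\,\Omega^2\right\}.
\end{equation}
Comparison with the harmonic oscillator of frequency $\Omega/\sqrt\ell$ gives
\begin{equation}
\Tr\Pi e^{-\beta H_\lambda}\le\ell^{N/2}e^{3u(B_\lambda,\lambda g)/\Omega}.
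\label{Zlam}
\end{equation}
Together we obtain the explicit bound
\begin{equation}
|Z(\beta)-Z^L(\beta)|\le\varepsilon\equiv\varepsilon_++\lambda^{-\ell}\,\ell^{N/2}e^{3u(B_\lambda,\lambda g)/\Omega},\qquad 1\le\Omega\beta\le3 .
\label{eps}
\end{equation}

\subsection{Resummation Procedure}
We choose an integer $K>n$ and evaluate (\ref{ZL}) at the equidistant points
\begin{equation}
\beta_j=\frac1\Omega+jh,\qquad h\equiv\frac1{K\Omega},\qquad j=0,\dots,2K-1,
\end{equation}
all of which lie in the range of (\ref{eps}). From these values we form two symmetric $K\times K$ matrices,
\begin{equation}
G_{jk}=Z^L(\beta_{j+k})+K\varepsilon\,\delta_{jk},\qquad G'_{jk}=Z^L(\beta_{j+k+1})-K\varepsilon\,\delta_{jk},\qquad 0\le j,k<K .
\end{equation}
Let $\Lambda_0\ge\Lambda_1\ge\dots$ be the roots of $\det(G'-\Lambda G)=0$. The approximants to the levels are
\begin{equation}
E_n^L\equiv-h^{-1}\ln\Lambda_n ,
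\label{EL}
\end{equation}
with $E_n^L=+\infty$ if $\Lambda_n\le0$. The lower approximant $\underline E^L$ is the smallest real $E$ satisfying
\begin{equation}
e^{-E/\Omega}\sum_{j,k=0}^{K-1}e^{-(j+k)hE}\,(G^{-1})_{jk}\le1 .
\label{Elow}
\end{equation}
Without the terms $\pm K\varepsilon$, Eq.~(\ref{EL}) is the Prony-Lanczos method used in lattice spectroscopy \cite{Wag}. Condition (\ref{Elow}) is a form of the Christoffel bound on a point mass in the moment problem \cite{Akh}. It locates the energy here because every level enters $Z$ with unit weight.

We now prove (A). Let $X_i\equiv e^{-hE_i}$ and $w_i\equiv e^{-E_i/\Omega}$, so that $Z(\beta_j)=\sum_iw_iX_i^j$. With each real vector $v$ we associate the polynomial $v(X)=\sum_{j<K}v_jX^j$. A $K\times K$ matrix with entries bounded by $\varepsilon$ has norm at most $K\varepsilon$. Hence
\begin{align}
0&\le v^TGv-\sum_iw_i\,v(X_i)^2\le2K\varepsilon|v|^2,\label{Gb}\\
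0&\le\sum_iw_iX_i\,v(X_i)^2-v^TG'v\le2K\varepsilon|v|^2.\label{Gpb}
\end{align}
In particular, $G$ is positive definite, and the min-max principle gives
\begin{equation}
\Lambda_n=\max_{\dim{\cal V}=n+1}\ \min_{0\ne v\in{\cal V}}\frac{v^TG'v}{v^TGv}.
\label{minmax}
\end{equation}
Every such subspace contains a nonzero $v$ whose polynomial vanishes at $X_0,\dots,X_{n-1}$. For this vector, (\ref{Gb}) and (\ref{Gpb}) imply $v^TG'v\le X_n\,v^TGv$. Thus $\Lambda_n\le X_n$, which means $E_n^L\ge E_n$.

By the Schwarz inequality, condition (\ref{Elow}) is equivalent to
\begin{equation}
e^{-E/\Omega}\,v(e^{-hE})^2\le v^TGv\qquad\mbox{for all }v .
\label{Elow2}
\end{equation}
This fails for $E\to-\infty$, and by (\ref{Gb}) it holds for $E=E_0$. Therefore $\underline E^L$ exists and is at most $E_0$. Note that (A) holds for every admissible choice of $\Delta$, $\lambda$ and $K$.

\subsection{Convergence Properties of Resummed Levels}
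To prove (B) we use the abbreviations
\begin{equation}
\theta\equiv1-\omega=\frac{p-1}{p+1},\qquad A\equiv\frac{p-1}2,\qquad t\equiv(3p)^{1-p},
\end{equation}
and fix the parameters as follows:
\begin{equation}
\Delta=\left(2p^p\,g\,\ell^{p-1}\right)^\omega,\qquad\lambda=\frac1{1-t},\qquad K=\left\lfloor\frac{t\ell}9\right\rfloor .
\label{par}
\end{equation}
From now on $\ell$ is large. The letter $C$ denotes positive constants depending only on $N,p,n,R$, and all estimates $o(1)$ and $o(\ell)$ are uniform in $g>0$ and $m^2\ge-Rg^\omega$.

Since $\Delta/g^\omega$ is proportional to $\ell^{2\theta}$, we have
\begin{equation}
\cE\le\Omega\le C\ell^\theta\cE,\qquad\Delta\le[1+o(1)]\,\Omega^2,\qquad h\cE\ge\frac1{C\ell^2}.
\label{scales}
\end{equation}
By scaling, the ratios $E_i/\cE$ are functions on the arc $\cE=1$, $m^2\ge-Rg^\omega$. This arc becomes compact when we add the harmonic end point $g=0$. The levels are continuous and distinct on it; at the end point, continuity follows from the min-max principle. Hence
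\begin{equation}
|E_i|\le C\cE,\qquad E_{i+1}-E_i\ge\cE/C\qquad(0\le i\le n).
\label{gaps}
\end{equation}

\subsubsection{Parameters $\Delta$ and $\lambda$}
These two parameters make the remainder (\ref{eps}) geometrically small. Inserting (\ref{par}) into (\ref{epsp}), we find from Stirling's formula
\begin{equation}
\varepsilon_+^{1/\ell}\le\tfrac12e^{1-p}\coth^p(1/2)+o(1)\le\frac{\coth^2(1/2)}{2e}+o(1)<0.87<e^{-t/2},
\end{equation}
where we have used $\coth(1/2)<e$ and $t\le1/6$.

For the second term in (\ref{eps}), note that (\ref{udef}) and (\ref{par}) give, for all $y\ge0$ and $\lambda\ge1$,
\begin{equation}
u(y\Delta/2,\lambda g)=A\,y^{p/(p-1)}\lambda^{-1/(p-1)}\,\ell\sqrt\Delta .
\label{uscale}
\end{equation}
Moreover, $B_\lambda\le[\lambda-1+o(1)]\,\Delta/2$. With $\lambda-1=t\lambda$ and $t^{1/(p-1)}=1/3p$, the logarithm of the second term, divided by $\ell$, is at most
\begin{equation}
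\ln(1-t)+\frac{p-1}{2p}\,\frac t{1-t}+o(1).
\end{equation}
Since $t<1/p$, the limit of this expression is strictly below $-t/2$. We conclude that
\begin{equation}
\varepsilon\le e^{-t\ell/2}.
\label{epsgeo}
\end{equation}
At $\lambda=1$ we have $B_1=o(1)\Delta$, so that (\ref{Zlam}) and (\ref{uscale}) also give
\begin{equation}
\sum_iw_i=Z(1/\Omega)\le e^{o(\ell)}.
\label{Zsub}
\end{equation}

\subsubsection{Parameter $K$}
The size $K$ of the matrices controls how much the remainder is amplified. Since $\ln64<9/2$, our choice ensures that
\begin{equation}
2K\varepsilon\,64^K\le1 .
\label{noise}
\end{equation}
It also fixes the positions of the rescaled points
\begin{equation}
x_i\equiv X_i/X_n=e^{-h(E_i-E_n)}.
\end{equation}
We shall compare these with the zeros of the Chebyshev polynomial $T_K(2x-1)$,
\begin{equation}
\xi_i=\cos^2\frac{(2i+1)\pi}{4K},\qquad i=0,\dots,K-1 .
\end{equation}

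For this we need a lower bound on the high levels. Let $\sqrt\ell\le i\le A\ell$, and set $\sigma\equiv(i/A\ell)^\theta\le1$. Equation (\ref{uscale}) gives $u(\sigma^2\Delta/2,g)=i\sigma\sqrt\Delta$, so that
\begin{equation}
gr^{2p}\ge\tfrac12\sigma^2\Delta\,r^2-i\sigma\sqrt\Delta .
\end{equation}
Comparison with a harmonic oscillator now yields
\begin{equation}
E_i\ge2i\sqrt{m^2+\sigma^2\Delta}-i\sigma\sqrt\Delta\ge[1-o(1)]\,i\sigma\Omega .
\end{equation}
For $m^2\ge0$, the last step uses $m^2+\sigma^2\Delta\ge\sigma^2\Omega^2$. For $m^2<0$, it uses $|m^2|/(\sigma^2\Delta)\le C\ell^{-\theta}$. Since $i\sigma\ge\ell^{\omega/2}/C$ and $|E_n|\le C\Omega$, the same lower bound holds for $E_i-E_n$. Thus
\begin{equation}
h(E_i-E_n)\ge[1-o(1)]\,y_i,\qquad y_i\equiv\frac iK\left(\frac i{A\ell}\right)^\theta .
\label{yi}
\end{equation}

The numbers $y_i$ grow like $i^{2-\omega}$, whereas $1-\xi_i$ grows like $i^2$. For a fixed fraction of the indices, the points $x_i$ lie therefore farther from $1$ than the zeros $\xi_i$. To make this precise, let
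\begin{equation}
J\equiv\lfloor\chi\ell\rfloor,\qquad\chi\equiv\left(\frac t{36A^\theta}\right)^{1/\omega}.
\label{Jdef}
\end{equation}
We have $A^{-\theta}\le2^{1/3}$, so that $\chi<t/27$. It follows that $J<K/2$, $J<A\ell$, and $y_i\le1$ for $i\le J$. For $\sqrt\ell\le i\le J$ we then obtain
\begin{equation}
1-x_i\ge[1-o(1)](1-e^{-1})\,y_i,\qquad1-\xi_i\le[1+o(1)]\left(\frac{\pi i}{2K}\right)^2 .
\end{equation}
Since $4(1-e^{-1})/\pi^2=0.256\ldots>1/4$, the ratio of the two distances satisfies
\begin{equation}
\frac{1-x_i}{1-\xi_i}\ge\frac t{36A^\theta}\left(\frac\ell i\right)^\omega\ge\left(\frac Ji\right)^\omega\ge1,\qquad\sqrt\ell\le i\le J .
\label{ratio}
\end{equation}

\subsubsection{Suppression of Higher Levels}
We now remove the first $J$ Chebyshev zeros and put zeros at the unwanted levels instead:
\begin{equation}
\Phi(x)\equiv T_K(2x-1)\,\frac{\prod_{n<i<J}(x-x_i)}{\prod_{0\le i<J}(x-\xi_i)} .
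\end{equation}
Polynomials of this kind are familiar from the convergence theory of the Lanczos method \cite{Saad,Kuij}. The polynomial $\Phi$ is needed only in the proof and does not enter the algorithm. It has degree $K-n-1$ and leading coefficient $2^{2K-1}$, and all its zeros lie in $(0,1)$. The moduli of its coefficients add up, therefore, to at most $8^K$.

First we show that $\Phi$ is not large at the higher levels:
\begin{equation}
\Phi(x_i)=0\quad(n<i<J),\qquad|\Phi(x_i)|\le e^{o(\ell)}\quad(i\ge J).
\label{small}
\end{equation}
Let $0\le x\le x_J$, so that $|T_K(2x-1)|\le1$. For $\sqrt\ell\le i<J$, Eq.~(\ref{ratio}) gives $x<x_i\le\xi_i$, and hence $|x-x_i|\le|x-\xi_i|$. For $i<\sqrt\ell$, the factors in the numerator are at most $1$ in modulus. Those in the denominator satisfy $\xi_i-x\ge\xi_i-\xi_J\ge1/C$, because $\xi_i\to1$ while $J/K$ has a positive limit. Thus $|\Phi(x)|\le C^{\sqrt\ell}$, which proves (\ref{small}).

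Next we show that $\Phi$ is large at the levels $i\le n$, where $x_i\ge1$. For $n<i<\sqrt\ell$, Eqs.~(\ref{scales}) and (\ref{gaps}) give $1-x_i\ge1/(C\ell^2)$. For the remaining factors we use (\ref{ratio}). As $\Phi$ is nondecreasing beyond its largest zero, we have for all $x\ge1$
\begin{equation}
\Phi(x)\ge\Phi(1)\ge(C\ell^2)^{-\sqrt\ell}\prod_{\sqrt\ell\le i<J}\left(\frac Ji\right)^\omega\ge e^{\omega J-o(\ell)}.
\label{large}
\end{equation}
The last step follows from $J^J/J!=e^{J-o(\ell)}$, since the omitted factors $J/i$ have a product at most $J^{\sqrt\ell}$.

\subsubsection{Error of Approximants}
In (\ref{minmax}) we take the $(n+1)$-dimensional space of polynomials
\begin{equation}
v(X)=P(x)\,\Phi(x),\qquad x=X/X_n,\qquad\deg P\le n,
\end{equation}
and normalize $P$ by $\max_{i\le n}|P(x_i)|=1$. The points $x_0,\dots,x_n$ are bounded, and their spacings are at least $1/(C\ell^2)$. By Lagrange interpolation, the coefficients of $P$ are at most $C\ell^{2n}$. We also have $X_n^{\pm j}\le e^{|E_n|/\Omega}\le C$ for $0\le j\le K$. Hence $|v|\le8^Ke^{o(\ell)}$, and (\ref{noise}) gives $2K\varepsilon|v|^2\le e^{o(\ell)}$.

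By (\ref{Zsub}) and (\ref{small}), the sum of $w_i\,v(X_i)^2$ over $i>n$ is also at most $e^{o(\ell)}$. The inequalities (\ref{Gb}) and (\ref{Gpb}) become
\begin{equation}
v^TGv\le S+D,\qquad v^TG'v\ge X_nS-D,\qquad S\equiv\sum_{i\le n}w_i\,v(X_i)^2,
\label{SD}
\end{equation}
with a number $D=e^{o(\ell)}$ independent of $P$. Since $w_i\ge1/C$ for $i\le n$, the bound (\ref{large}) gives $S\ge e^{2\omega J-o(\ell)}$. It follows that $\Lambda_n\ge X_n[1-e^{-2\omega J+o(\ell)}]$. With $h^{-1}\le C\ell^2\cE$ we arrive at
\begin{equation}
E_n^L-E_n\le\cE\,e^{-2\omega J+o(\ell)}.
\end{equation}

For the lower approximant we take $n=0$ and $P=1$, so that $S=w_0\Phi(1)^2$. We insert $E=\underline E^L\le E_0$ into (\ref{Elow2}). By (\ref{large}), the left-hand side is at least $e^{(E_0-E)/\Omega}S$. By (\ref{SD}), the right-hand side is at most $S+D$. Therefore
\begin{equation}
E_0-\underline E^L\le\Omega\,D/S\le\cE\,e^{-2\omega J+o(\ell)}.
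\end{equation}
This proves (B) for every positive constant $c$ with
\begin{equation}
c<c_0\equiv2\omega\chi .
\label{c0}
\end{equation}

\subsection{Resummation of Strong-Coupling Coefficients}
The leading coefficient $b_0$ is the energy at $g=1$, $m=0$. For the ground state, (A) and (B) thus enclose $b_0$ in a computable interval of length ${\cal O}(e^{-cL})$.

To find the higher coefficients, we set $d=L^2$ and calculate $E_n^L$ at $g=1$ for the $d+1$ values $m^2=\cos(j\pi/d)$, $j=0,\dots,d$. The same input $f_0,\dots,f_L$ serves for all of them. Let $I(z)$ be the polynomial of degree at most $d$ which interpolates the results. We define $b_k^L$ as its coefficient of $z^k$.

We use three standard facts about polynomials on $[-1,1]$ \cite{Tre,Riv}. Since $F_n$ is analytic near this interval, its Chebyshev partial sum $P_d$ approximates it within $Ce^{-d/C}$ in a complex neighborhood of the interval. Interpolation at our points increases the maximum norm by a factor ${\cal O}(\ln d)$ at most. By Markov's inequality, each differentiation of a polynomial of degree $d$ increases this norm by a factor $d^2$ at most.

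Now choose $c<c'<c_0$. By (B) with $R=1$, the polynomial $I-P_d$ is of size ${\cal O}(e^{-c'L})$ at all interpolation points. The Taylor coefficients of $P_d-F_n$ at the origin are ${\cal O}(e^{-d/C})$ by Cauchy's estimate. Consequently
\begin{equation}
b_k^L-b_k={\cal O}\left(L^{4k}\ln L\;e^{-c'L}\right)={\cal O}(e^{-cL}),
\end{equation}
which proves (C).

For $p=2$, these are the coefficients for which the hyper-Borel method has the error $e^{-{\rm const}\sqrt L}$. For $p\ge3$, the exponent of our error is still linear in $L$, although the $f_k$ then grow like $(k!)^{p-1}$. Statement (B) also covers every fixed double well $m^2<0$. In one dimension, the cases $N=1$ and $N=3$ enclose the lowest even and odd levels, and hence their tunneling splitting, using only the coefficients of the single-well series (\ref{weak}).

\subsection{Scope of Result and Critical Exponents}
We close with three remarks on the limits of the result.

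First, the algorithm uses the same order of perturbation theory as that of Ref.~\cite{JK}, but more numbers. It needs ${\cal O}(L^2)$ polynomial coefficients instead of the $L+1$ coefficients of one level. In terms of Feynman diagrams, it needs the vacuum diagrams up to order $L$ at finite temperature. We do not claim geometric convergence from a single series.

Second, the constant supplied by the proof is small. For $p=2$, Eq.~(\ref{c0}) gives $c_0\approx6\times10^{-4}$. The parameters (\ref{par}) were chosen to keep the inequalities simple, and we have not optimized them. What is proved is the asymptotic law. We have made no numerical tests, and we do not claim to surpass the accuracy reached in Ref.~\cite{JK} at $L=70$. Since (A) holds for all parameter values, these may be varied freely in a calculation, and the narrowest enclosure retained.

Third, we obtain no new values for the critical exponents in three dimensions. The decisive inequality (\ref{ratio}) requires that the levels be sparse. In a field theory the number of states grows faster than any power of the energy, even in a finite volume, and the present argument does not apply.

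\begin{thebibliography}{99}
\bibitem{SZ} R. Seznec and J. Zinn-Justin, J. Math. Phys. {\bf 20}, 1398 (1979).
\bibitem{ZJ} J. Zinn-Justin, {\em Summation of divergent series: Order-dependent mapping} (arXiv:1001.0675).
\bibitem{JaK} W. Janke and H. Kleinert, Phys. Rev. Lett. {\bf 75}, 2787 (1995).
\bibitem{GKS} R. Guida, K. Konishi and H. Suzuki, Ann. Phys. {\bf 241}, 152 (1995) (hep-th/9407027); ibid. {\bf 249}, 109 (1996) (hep-th/9505084).
\bibitem{book} J. Zinn-Justin, {\em Quantum Field Theory and Critical Phenomena}, Clarendon Press, Oxford.
\bibitem{CD} O. Costin and G. V. Dunne, {\em Uniformization and constructive analytic continuation of Taylor series} (arXiv:2009.01962).
\bibitem{JK} F. Jasch and H. Kleinert, J. Math. Phys. {\bf 42}, 52 (2001) (cond-mat/9906246).
\bibitem{Cas} W. E. Caswell, Ann. Phys. {\bf 123}, 153 (1979).
\bibitem{BW} C. M. Bender and T. T. Wu, Phys. Rev. {\bf 184}, 1231 (1969).
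\bibitem{Sim} B. Simon, Ann. Phys. {\bf 58}, 76 (1970).
\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}, Springer, Berlin 1966, Chapter VII.
\bibitem{KJ} H. Kleinert and W. Janke, Phys. Lett. A {\bf 206}, 283 (1995).
\bibitem{FE} L. E. Fried and G. S. Ezra, J. Chem. Phys. {\bf 90}, 6378 (1989).
\bibitem{DJ} A. Duncan and H. F. Jones, Phys. Rev. D {\bf 47}, 2560 (1993).
\bibitem{AJP} C. Arvanitis, H. F. Jones and C. S. Parker, Phys. Rev. D {\bf 52}, 3704 (1995) (hep-ph/9502386).
\bibitem{BDJ} I. R. C. Buckley, A. Duncan and H. F. Jones, Phys. Rev. D {\bf 47}, 2554 (1993); see also B. Remez and M. Goldstein (arXiv:1803.06631).
\bibitem{FK} B. Simon, {\em Functional Integration and Quantum Physics}, Academic Press, New York 1979.
\bibitem{Wag} M. L. Wagman, {\em Lanczos, the transfer matrix, and the signal-to-noise problem} (arXiv:2406.20009); R. Abbott, D. C. Hackett, G. T. Fleming, D. A. Pefkou and M. L. Wagman, {\em Filtered Rayleigh-Ritz is all you need} (arXiv:2503.17357).
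\bibitem{Akh} N. I. Akhiezer, {\em The Classical Moment Problem}, Oliver and Boyd, Edinburgh 1965.
\bibitem{Saad} Y. Saad, SIAM J. Numer. Anal. {\bf 17}, 687 (1980).
\bibitem{Kuij} A. B. J. Kuijlaars, SIAM J. Matrix Anal. Appl. {\bf 22}, 306 (2000).
\bibitem{Tre} L. N. Trefethen, {\em Approximation Theory and Approximation Practice}, SIAM, Philadelphia 2013.
\bibitem{Riv} T. J. Rivlin, {\em Chebyshev Polynomials}, Wiley, New York 1990.
\end{thebibliography}
\end{document}
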